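# Ordered persistent currents between the Fermi glass and the Wigner solid: a proof in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spinless fermions with Coulomb repulsion in a random potential can form a two-dimensional phase which is distinct, in the thermodynamic limit, from both the Fermi glass and the Wigner solid. On a periodic lattice of rings, at intermediate coupling and for every realization of a weak disorder, the persistent currents have long-range order and the charge does not crystallize. The current order parameter tends to zero at weak and at strong coupling.

PACS: 71.30.+h, 72.15.Rn, 73.23.Ra

---

Disordered charges in two dimensions have simple ground states at the two ends of the range of $r_s$, the ratio of Coulomb to kinetic energy. At small $r_s$ they fill localized orbitals and form a Fermi glass. At large $r_s$ they freeze into a pinned Wigner solid. Benenti, Waintal and Pichard [1] proposed that a third phase lies in between, with ordered and enhanced persistent currents of disorder-independent sign and no charge crystallization. Their evidence was the diagonalization of four fermions on a $6\times6$ torus, and they left the size dependence open. Here we prove that a phase with these properties exists in arbitrarily large systems. We keep the ingredients of their model: spinless fermions, real hopping, Coulomb repulsion and independent site potentials. We replace the square lattice by a periodic lattice of rings. The phase then has a true order parameter, since it breaks time reversal spontaneously. We do not claim that it is a metal.

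The alignment of currents by repulsion was first seen numerically in small samples [2]. Its sign was later explained by strong-coupling expansions at fixed size [3], and further cluster studies suggested a supersolid regime [4]. For the clean gas, a hybrid phase was reported in one Monte Carlo study and not found in another [5], and microemulsions were predicted by an energy argument [6]. Recent numerical work with disorder describes structural regimes of finite cells [7].

Spontaneous currents of spinless fermions have been studied through perturbative pseudospin models [8,9]. Closest to this work are Pujari and Henley [9]. They found that weakly coupled square plaquettes give no Ising anisotropy in favor of currents unless further terms are engineered. It is also known that van der Waals forces couple states that break time reversal [10], and that they can produce a ferromagnetic Ising coupling between quantum dots [11]. This is the mechanism used below. We know of no earlier proof of current order, or of the intermediate phase of Ref. [1], for disordered Coulomb fermions in the thermodynamic limit.

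Our method is a quantum Peierls argument. The usual expansions [12] assume translation invariance and rapidly decaying interactions. The bottleneck method of Yin and Lucas [13] allows disorder, and we borrow its idea of counting the broken bonds on a fixed contour. That method flips a domain by a unitary symmetry, however, and time reversal cannot be applied to part of a system. We instead compare the Hamiltonian with one that is cut along the contour. The $r^{-3}$ tail of the interaction, which is marginal for Peierls arguments in two dimensions, is handled by a separate localization.

We now define the model. Fix a multiple of four $m\ge12$, and put $\kappa=2\pi/m$ and $e_j=(\cos\kappa j,\sin\kappa j)$. For each $x\in\Lambda=\{1,\dots,L\}^2$ there is a ring of $m$ sites at the positions $Rx+e_j$. Consecutive sites of a ring are joined by hopping $t=1$. The two facing sites of neighboring rings are joined by a link with hopping $t'$. The Hamiltonian is

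$$H=-\sum_{\langle ii'\rangle}t_{ii'}(c_i^\dagger c_{i'}+c_{i'}^\dagger c_i)+\sum_i(v_i-\mu)n_i+\frac U2\sum_{i\ne i'}V(r_{ii'})\,q_iq_{i'} .\tag{1}$$

Here $q_i=n_i-4/m$, the $v_i$ are independent and uniform on $[-W/2,W/2]$, and $r_s\propto U$. The choice $m=36$ gives the filling $1/9$ of Ref. [1]. The potential $V(r)=r^{-1}-(r^2+4\xi^2R^2)^{-1/2}$ is the Coulomb potential with a gate at distance $\xi R$. We treat two cases together.

* *Gated model:* $0<\xi<\infty$, tunneling is allowed, and $H$ acts on the whole Fock space. If $E_N$ is the ground energy of one clean isolated ring with $N$ fermions at $\mu=0$, we take the $\mu$ that maximizes $\min_{N\neq4}[E_N-E_4-\mu(N-4)]$.
* *Bare model:* $V=1/r$ (that is, $\xi=\infty$), $t'=0$, and each ring holds four fermions.

Time reversal is complex conjugation in the occupation basis, and $H$ is real. The current of ring $x$ and the total circulation are

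$$I_x=\frac im\sum_j\big(c^\dagger_{x,j+1}c_{x,j}-c^\dagger_{x,j}c_{x,j+1}\big),\qquad M=\sum_xI_x .\tag{2}$$

Let $E(\phi)$ be the ground energy when each $c^\dagger_{x,j+1}c_{x,j}$ carries the phase $e^{i\phi/m}$, and write $E=E(0)$. The order parameter is $\mathcal M(U)=\limsup_L L^{-4}\,\overline{\langle M^2\rangle}$. In this definition and in (iii) below, the bar is the disorder average and degenerate ground states have equal weights.

**Theorem.** *Fix $m$ and $\xi$. There is $U_*>0$ such that, for every interval $[U_1,U_2]\subset(0,U_*]$ and every $\delta>0$, the following holds for all large $R$, all $0<W\le R^{-7}$ and all $0\le t'\le R^{-7}$.*

*(i) Let $U\in[U_1,U_2]$, and let $I_0\ge m^{-1}\sin2\kappa$ be the current of one clean isolated ring. For every $L\ge2$, every realization of the disorder and every ground state,*

$$|\langle I_xI_y\rangle-I_0^2|\le\delta,\qquad|\langle q_i\rangle|\le\delta,\qquad|\langle q_iq_{i'}\rangle|\le\delta,\tag{3}$$

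*for all $x\ne y$ and all sites $i,i'$ on different rings. In particular $\mathcal M\ge I_0^2-\delta$. For every realization the response to flux is paramagnetic, with a cusp:*

$$\limsup_L L^{-2}[E(\phi)-E]\le-(I_0-\delta)|\phi|+C\phi^2.\tag{4}$$

*(ii) $\mathcal M(0)=0$, and $\mathcal M(U)\to0$ as $U\to0$.*

*(iii) For large $U$, $\mathcal M(U)\le CU^{-1/2}$. The charges are pinned: with $\rho_i=\langle n_i\rangle$, uniformly in $L$,*

$$L^{-2}\sum_i\overline{\rho_i(1-\rho_i)}\le CW^{-1/2}U^{-1/4}.$$

Put $\epsilon=1/R$. The constants $C,c>0$ depend only on $m,\xi,U_1,U_2$, and $O(\cdot)$ refers to operator norms. Until (i) is proved, $U\in[U_1,U_2]$ and $\epsilon$ is small.

We start with a single ring. Let $h$ be its clean Hamiltonian, shifted to have ground energy zero. It commutes with the rotation $\mathcal R$ by one site, whose eigenvalues $e^{i\kappa l}$ define the angular momentum $l$ modulo $m$. Define the chirality $\sigma=\operatorname{sgn}[(\mathcal R-\mathcal R^\dagger)/2i]$. It takes the values $0,\pm1$, commutes with $h$, and is a purely imaginary matrix. The dipole operators $d^\pm=\sum_je^{\pm i\kappa j}q_j$ change $l$ by $\pm1$.

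**Lemma 1.** *For $U_*$ small, the ground space of $h$ is spanned by two complex conjugate four-fermion states $|\pm\rangle$ with $l=\pm2$. If $P=1-Q$ projects on them, then $h\ge cQ$ and $PIP=I_0\sigma P$ with $I_0\ge m^{-1}\sin2\kappa$. Moreover*

$$\Gamma=\int_0^\infty[g_+(\tau)-g_-(\tau)]^2d\tau\ge c,\qquad g_\pm(\tau)=\big\|e^{-\tau h/2}d^\pm|+\rangle\big\|^2.\tag{5}$$

*Proof.* At $U=0$ the levels are $-2\cos\kappa k$. Four fermions fill $k=-1,0,1$ and one of $k=\pm2$. A gap separates these two states from the other four-fermion states. It survives at small $U$, and time reversal keeps the two states degenerate.

At $U=0$ and $\mu=-2\cos2\kappa$, the sectors $N=3,4,5$ are tied and all others lie higher. First-order perturbation theory gives

$$E_5+E_3-2E_4=\frac Um\sum_{j\ne0}V(|e_j-e_0|)(1-\cos4\kappa j)+O(U^2)>0 .$$

Hence our $\mu$ puts the sector $N=4$ lowest, with a gap.

The current conserves $l$ and is odd under time reversal, so $PIP=I_0\sigma P$. At $U=0$, $I_0=(2/m)\sin2\kappa$. Also at $U=0$, $d^+$ can only move $k=2$ to $3$, and $d^-$ can only move $k=-1$ to $-2$. Thus $g_\pm=e^{-\tau\Omega_\pm}$ with

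$$\Omega_+=4\sin\tfrac{5\kappa}2\sin\tfrac\kappa2\;>\;\Omega_-=4\sin\tfrac{3\kappa}2\sin\tfrac\kappa2 ,$$

and $\Gamma>0$. Both bounds persist at small $U$ by continuity, uniformly in small $\epsilon$. ∎

Next take a pair of rings $b=\{x,y\}$ at distance $r=r_b=|x-y|$. Put $P_b=P_xP_y$, $h_b=h_x+h_y$ and $\mathsf v(z)=|z|^{-1}-(|z|^2+4\xi^2)^{-1/2}$. The two rings interact through

$$V_b=U\epsilon\sum_{j,k}\mathsf v(x-y+\epsilon e_j-\epsilon e_k)\,q_{xj}q_{yk}=\sum_{j,k}K_{jk}(x-y)\,q_{xj}q_{yk},\tag{6}$$

with $|K(z)|\le C\epsilon|z|^{-3}$ and $|\nabla K(z)|\le C\epsilon|z|^{-4}$. In the gated model this follows from the decay of $\mathsf v$. In the bare model $\sum_jq_{xj}=0$, so we may subtract from the kernel the terms that do not depend on both $j$ and $k$.

In the range of $P_b$ both rings are neutral. Taylor expansion therefore gives

$$V_bP_b=U\epsilon^3D_bP_b+O(\epsilon^4r^{-4}),\qquad\|P_bV_bP_b\|\le C\epsilon^9r^{-9}.\tag{7}$$

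The dipole coupling is

$$D_b=a_+(d_x^+d_y^-+d_x^-d_y^+)+a_-(e^{-2i\theta}d_x^+d_y^++e^{2i\theta}d_x^-d_y^-),$$

where $a_\pm=-\frac14(\mathsf v''\pm\mathsf v'/r)$ and $\theta$ is the direction of $x-y$.

To check the second bound in (7), note that $Pq_jP$ has zero diagonal, by symmetry and neutrality. Its off-diagonal elements are proportional to $e^{\pm4i\kappa j}$. The sum over $j$ then annihilates every polynomial in $e_j$ of degree at most three, and likewise for $k$. So the expansion of $\mathsf v$ contributes only from order $\epsilon^8$.

A dipole takes $l=\pm2$ to $l=\pm1$ or $\pm3$, with the same sign. Hence

$$P_xD_bP_b=P_yD_bP_b=0,\qquad[\sigma_x,D_bP_b]=[\sigma_y,D_bP_b]=0.\tag{8}$$

**Lemma 2.** *Let $O_b=(1-P_b)V_bP_b$. There are numbers $c_b=O(\epsilon^6r^{-6})$ and $J_b$ such that*

$$O_b^\dagger h_b^{-1}O_b=(c_b+J_b\sigma_x\sigma_y)P_b+O(\epsilon^7r^{-6}).\tag{9}$$

*The nearest-neighbor value $J$ satisfies $c\epsilon^6\le J\le C\epsilon^6$, and $0<J_b\le Jr^{-6}$ for all $b$.*

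*Proof.* By (7) and (8), the leading term is $U^2\epsilon^6P_bD_bh_b^{-1}D_bP_b$. Two dipole steps change $l$ by $0$ or $\pm2$, so they cannot connect $l=2$ with $l=-2$. The operator is therefore diagonal in $\sigma_x,\sigma_y$, and it is even under time reversal.

The four terms of $D_b$ lead to different angular momenta and do not interfere. Write $h_b^{-1}=\int_0^\infty e^{-\tau h_x}e^{-\tau h_y}d\tau$, and note that time reversal exchanges $d^+$ and $d^-$. The diagonal elements of $D_bh_b^{-1}D_b$ are then

$$\int\big[2a_+^2g_+g_-+a_-^2(g_+^2+g_-^2)\big]d\tau\qquad\text{for }\sigma_x=\sigma_y,$$

$$\int\big[a_+^2(g_+^2+g_-^2)+2a_-^2g_+g_-\big]d\tau\qquad\text{for }\sigma_x\ne\sigma_y .$$

Their difference is $(a_-^2-a_+^2)\Gamma=-\Gamma\,\mathsf v''\mathsf v'/4r$. With $\eta=r/\sqrt{r^2+4\xi^2}\in[0,1)$, this gives

$$J_b=\frac{U^2\epsilon^6\,\Gamma\,\psi(\eta)}{8r^6},\qquad\psi(\eta)=(1-\eta^3)(2+\eta^3-3\eta^5).$$

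We have $\psi(1)=0$, and $\psi'=-3\eta^2-15\eta^4-6\eta^5+24\eta^7<0$ on $(0,1)$. Since $\eta$ does not decrease with $r$, the bounds follow. ∎

The second-order energy is minus (9), so it favors parallel currents at order $R^{-6}$. By (7), the competing first-order coupling between charge modulations is only of order $R^{-9}$.

We turn to the whole lattice. Write $H=H_0+V+Y$ up to a constant, with $H_0=\sum_xh_x$ and $V=\sum_bV_b$. The operator $Y$ collects the disorder and the links, and each of its local terms is $O(\epsilon^7)$. All operators that we compare conserve fermion parity, so inequalities may be tested on even states.

We use the following estimate repeatedly. Let $X$ be a set of rings, $P_X=\prod_{x\in X}P_x$ and $G_x=Q_x+\epsilon^6$. For Hermitian $O$,

$$\|O\|\le a\epsilon,\quad\|OP_X\|\le a\epsilon^4,\quad\|P_XOP_X\|\le a\epsilon^7\quad\Longrightarrow\quad\pm O\le2a\epsilon\sum_{x\in X}G_x.\tag{10}$$

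Indeed, with $p=\langle1-P_X\rangle\le\sum_X\langle Q_x\rangle$, we have $|\langle O\rangle|\le a\epsilon(\epsilon^3+\sqrt p)^2$.

Let $k(z)=(1+|z|)^{-3}$, which obeys $k*k\le Ck$ on $\mathbb Z^2$. For a function $0\le f\le C$ on $\Lambda$, put $w=k*f$ and $G=\sum_{x\in\Lambda}w_xG_x$. Then $f\le w\le C$, $k*w\le Cw$ and $\sum w\le C\sum f$.

**Lemma 3.** *Let $H'$ be $H$ with any set of pair terms and links deleted, and let $E'$ be its ground energy. Then*

$$G\le C(H'-E')+C\epsilon^6\sum_xf_x.\tag{11}$$

*Proof.* By (6) and (7), in any state and for $\epsilon\le\lambda\le1$,

$$|\langle V_b\rangle|\le Cr^{-3}\big[\lambda\langle Q_x+Q_y\rangle+\epsilon^6/\lambda\big].$$

Given a state and a set $X$, keep the restriction of the state to $\Lambda\setminus X$ and put every ring of $X$ in $|+\rangle$. No $\langle Q_y\rangle$ increases, only terms touching $X$ change, and the new energy is at least $E'$. Therefore

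$$c\sum_{x\in X}\langle Q_x\rangle\le\langle H'-E'\rangle+C\sum_{x\in X}\sum_yk(x-y)\big[\lambda\langle Q_x+Q_y\rangle+\epsilon^6/\lambda\big].$$

Take $X=\{x:w_x>s\}$ and integrate over $0<s<\max w$. Since $k*w\le Cw$, a small fixed $\lambda$ lets us absorb the $Q$ terms on the right into the left side. ∎

Now fix a set $A\subset\Lambda$. A *cut pair* has one ring in $A$ and one outside. Let $\gamma$ be the set of nearest-neighbor cut pairs, which we call bonds. Join each cut pair by a lattice path with at most one turn. This path crosses $\gamma$. A horizontal bond lies on at most $|z_1|$ such paths of displacement $z$, and a vertical bond on at most $|z_2|$. Thus, for any radial function $\varphi\ge0$,

$$\sum_{\text{cut pairs}}\varphi(r_b)\le\frac{|\gamma|}2\sum_{z\ne0}|z_1|\,\varphi(|z|).\tag{12}$$

Let $s_0$ be the least power of two above $\epsilon^{-70}$. Call a cut pair *near* if the dyadic squares of side $s_0$ containing its two labels coincide or touch, and *far* otherwise. Let $\mathcal N$ be the set of near pairs. By (12),

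$$|\gamma|\le\Sigma:=\sum_{b\in\mathcal N}r_b^{-3}\le C|\gamma|\log(1/\epsilon).$$

From now on $G$ is built from $f_x=\sum_{b\in\mathcal N,\,b\ni x}r_b^{-3}$, so that $\sum f=2\Sigma$. Let $H_\gamma$ be $H$ without the near pair terms and without the links across $\gamma$. Let $E_\gamma$ be its ground energy.

The far pairs still couple the two sides. Their total norm can be of order $|\gamma|\log|\gamma|$, which is too large to discard. The next lemma deals with them by a Gaussian version of IMS localization [14].

**Lemma 4.** *There is a state $\omega$ with $\omega(H_\gamma)\le E_\gamma+C\epsilon^7|\gamma|$ and $\omega(\sigma_x\sigma_y)=0$ for every cut pair.*

*Proof.* For each far pair there is a unique dyadic $s\ge s_0$ such that its squares of side $s$ do not touch while its squares of side $2s$ do. Then $s\le r\le6s$. A pair of squares arising in this way lies within distance $Cs$ of a bond of $\gamma$. There are thus at most $C|\gamma|$ such pairs of squares for each $s$.

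Divide these squares into subsquares of dyadic side $s'$, with $s^{0.9}\le s'\le2s^{0.9}$. On each pair of subsquares, replace $K_{jk}$ by one of its values there. The error is at most $Cr^{-3.1}$ per cut pair, and at most $C|\gamma|s_0^{-0.1}$ in total by (12).

The far interaction is now a finite sum $\sum_a\beta_aF_aF_a'$. Here $F_a=\frac1{s'}\sum q_{xj}$, with $j$ fixed and $x$ running over the rings of $A$ in one subsquare. The operator $F_a'$ is defined likewise outside $A$. At scale $s$ there are at most $C|\gamma|s^{0.4}$ terms, each with $|\beta_a|\le Cs'^2s^{-3}\le Cs^{-1.2}$. Omit zero terms and put $\lambda_a=|\beta_a|^{1/2}$. Summing over dyadic $s$ gives

$$\sum_a\lambda_a\le C|\gamma|s_0^{-0.2}.$$

Take a real ground state $\Psi$ of $H_\gamma$ with definite particle number. Define the real diagonal operators

$$\chi_\zeta=\prod_a\Big(\frac{\lambda_a}{2\pi}\Big)^{1/2}\exp\Big\{-\frac{\lambda_a}4\big[(F_a-\zeta_a)^2+(F_a'-\zeta_a')^2\big]\Big\},\qquad\int\chi_\zeta^2\,d\zeta=1 .$$

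Passing from $\Psi$ to the mixture of the vectors $\chi_\zeta\Psi$ leaves all diagonal terms unchanged. It multiplies each hopping term by $\exp\{-\sum_a\lambda_a(\Delta F_a^2+\Delta F_a'^2)/8\}$, where $\Delta$ denotes the change under that hop. The squared coefficients of each $F_a$ and $F'_a$ sum to at most one. The energy therefore changes by at most $C\sum\lambda_a$.

Now replace each normalized $\chi_\zeta\Psi$ by the product of its restrictions to $A$ and to $\Lambda\setminus A$. Call the resulting mixture $\omega$. Only the far interaction changes, through the covariances of $F_a$ and $F_a'$. Each covariance is bounded in modulus by $\frac12\langle(F_a-\zeta_a)^2+(F_a'-\zeta_a')^2\rangle$, whose average over the mixture is $1/\lambda_a$. This costs at most $\sum|\beta_a|/\lambda_a=\sum\lambda_a$.

Since $s_0^{-0.1}\le\epsilon^7$, the energy bound follows. Finally, $\chi_\zeta\Psi$ is real and $\sigma_x$ is imaginary, so $\langle\sigma_x\rangle=0$ in every factor. ∎

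We can now bound the cost of a domain wall. Put $B=-\sum_{b=\{x,y\}\in\mathcal N}J_b\sigma_x\sigma_y$.

**Lemma 5.** *As an operator inequality,*

$$H-E\ge B-C\epsilon^7\Sigma.\tag{13}$$

*Proof.* We apply a Schrieffer–Wolff rotation [15] to the near pairs only:

$$S=\sum_{b\in\mathcal N}S_b,\qquad S_b=h_b^{-1}O_b-O_b^\dagger h_b^{-1}.$$

Then $\|S_b\|\le C\epsilon^3r_b^{-3}$ and $[S,H_0]=-V^{\rm od}$, where $V^{\rm od}=\sum_{\mathcal N}(O_b+O_b^\dagger)$. Taylor's formula for the unitary conjugation gives

$$e^SHe^{-S}=H-V^{\rm od}+\sum_{b\in\mathcal N}\sum_{b'}[S_b,Z_{b'}]+O(\epsilon^7\Sigma).$$

Here $Z_{b'}=V_{b'}-\frac12(O_{b'}+O_{b'}^\dagger)$ for $b'\in\mathcal N$, and $Z_{b'}=V_{b'}$ otherwise.

The remainder is bounded by the norms of $[S,Y]$, $[S,[S,V]]$ and $[S,[S,V^{\rm od}]]$. Only overlapping terms fail to commute. The terms of $S$ touching a given ring have total norm $O(\epsilon^3)$, and those of $V$ or $V^{\rm od}$ have total norm $O(\epsilon)$. This gives the stated size.

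We apply (10) to three kinds of terms.

1. The operator $V_b-O_b-O_b^\dagger$, for $b\in\mathcal N$, satisfies its hypotheses with $X=b$ and $a=Cr_b^{-3}$, by (6) and (7).

2. The commutator $[S_b,Z_b]$ has norm $O(\epsilon^4r_b^{-6})$, and $P_b[S_b,Z_b]P_b=-O_b^\dagger h_b^{-1}O_b$. By (9), the operator $[S_b,Z_b]+c_b+J_b\sigma_x\sigma_y$ satisfies the hypotheses with $X=b$ and $a=Cr_b^{-6}$.

3. Let $b=\{x,y\}$, $b'=\{y,z\}$ and $X=\{x,y,z\}$ with $z\ne x$. Then $[S_b,Z_{b'}]$ has norm $O(\epsilon^4r_b^{-3}r_{b'}^{-3})$. The projector $P_z$ commutes with $S_b$, and $\|P_zZ_{b'}P_{b'}\|\le C\epsilon^4r_{b'}^{-3}$ by (7) and (8). So the hypotheses hold with $a=Cr_b^{-3}r_{b'}^{-3}$.

When we sum these bounds, the total weight of $G_x$ is at most $C\epsilon(k*f)_x=C\epsilon w_x$. The links across $\gamma$ and the remainder are $O(\epsilon^7\Sigma)$, and $G\ge2\epsilon^6\Sigma$. With $c_\gamma=\sum_{\mathcal N}c_b$, we obtain

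$$\pm\big(e^SHe^{-S}-H_\gamma-B+c_\gamma\big)\le C\epsilon G.\tag{14}$$

Lemma 3, applied to $H_\gamma$, gives $C\epsilon G\le H_\gamma-E_\gamma+C\epsilon^7\Sigma$. The lower bound in (14) then yields

$$e^SHe^{-S}\ge E_\gamma-c_\gamma+B-C\epsilon^7\Sigma .$$

Evaluate the upper bound in the state $\omega$ of Lemma 4, for which $\omega(B)=0$. This gives $E\le E_\gamma-c_\gamma+C\epsilon^7\Sigma$. Subtracting, $e^SHe^{-S}-E\ge B-C\epsilon^7\Sigma$. Undoing the rotation changes $B$ by at most $\|[S,B]\|\le C\epsilon^9\Sigma$. ∎

Call a bond *broken* unless $\sigma_x\sigma_y=1$, and let $N_\gamma$ count the broken bonds of $\gamma$. By (12) and Lemma 2, the terms of $B$ with $r>1$ have total norm at most

$$\frac{J|\gamma|}2\sum_{|z|>1}\frac{|z_1|}{|z|^6}\le J|\gamma|\Big(\frac14+4\sum_{n\ge2}n^{-4}\Big)<0.6\,J|\gamma|.$$

The first term comes from the four diagonal neighbors. The others come from the $8n$ points with $\|z\|_\infty=n$. Also $1-\sigma_x^2\le Q_x$, so each bond obeys $-\sigma_x\sigma_y\ge2\cdot\mathbf 1_{\rm broken}-1-Q_x-Q_y$. Hence

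$$B\ge J\,(2N_\gamma-1.6|\gamma|)-CJG.\tag{15}$$

**Lemma 6.** *Fix $\alpha_0>0$. For small $\epsilon$, in any ground state $\Psi$ of $H$ and for any $A$, the probability that all bonds of $\gamma$ are broken is at most $e^{-\alpha_0|\gamma|/10}$.*

*Proof.* We use an exponential weight in the manner of Agmon [16]. For $0\le\alpha\le\alpha_0$, let $\Phi$ be the normalized vector $e^{\alpha N_\gamma/2}\Psi$. Constants in this proof may depend on $\alpha_0$. Since $(H-E)\Psi=0$,

$$\langle H-E\rangle_\Phi=\operatorname{Re}\big\langle H-e^{\alpha N_\gamma/2}He^{-\alpha N_\gamma/2}\big\rangle_\Phi .$$

The operator $H_0$ drops out, as does every term that touches no endpoint of $\gamma$. The remaining terms of $Y$ contribute $O(\epsilon^7|\gamma|)$.

Split each remaining $V_b$ into blocks between joint eigenspaces of $\sigma_x$ and $\sigma_y$. The diagonal blocks drop out. Each other block is multiplied by a bounded function of the chiralities of the other rings. By (7) and (8), these blocks are $O(\epsilon^4r^{-3})$ when multiplied by $P_b$ on either side. They are $O(\epsilon^9r^{-3})$ when multiplied by $P_b$ on both sides. So (10) applies to the Hermitian part, with $a=Cr^{-3}$.

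Since $f\ge1$ at the endpoints of $\gamma$, summation gives $\langle H-E\rangle_\Phi\le C\epsilon\langle G\rangle_\Phi$. Combining this with Lemma 3,

$$\langle G\rangle_\Phi\le C\epsilon^6\Sigma,\qquad\langle H-E\rangle_\Phi\le C\epsilon^7\Sigma .$$

Now (13), (15) and $J\ge c\epsilon^6$ imply

$$\langle N_\gamma\rangle_\Phi\le\big[0.8+C\epsilon\log(1/\epsilon)\big]|\gamma|\le0.9|\gamma| .$$

The left side equals $\frac d{d\alpha}\log\langle e^{\alpha N_\gamma}\rangle_\Psi$. Integration gives $\langle e^{\alpha_0N_\gamma}\rangle_\Psi\le e^{0.9\alpha_0|\gamma|}$, and Markov's inequality completes the proof. ∎

*Proof of (i).* The chiralities commute, so they have a joint distribution in $\Psi$. If $\sigma_x\sigma_y\ne1$, no path of unbroken bonds joins $x$ to $y$. The two rings are then separated by an entirely broken cut $\gamma$ whose two sides are connected.

On the dual lattice, such a cut with $n$ bonds is a self-avoiding path that is closed or ends on the boundary. It passes within distance $2n$ of $x$ or $y$, so there are at most $C^n$ of them. Lemma 6 gives

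$$\mathrm{Prob}(\sigma_x\sigma_y\ne1)\le\sum_{n\ge1}C^ne^{-\alpha_0n/10}=:\delta'.$$

We make $\delta'$ as small as we wish by choosing first $\alpha_0$ and then $R$.

Lemma 3, with $f$ the indicator of one ring, gives $\langle Q_x\rangle\le C\epsilon^6$. Thus $\langle I_xI_y\rangle=I_0^2\langle\sigma_x\sigma_y\rangle+O(\epsilon^3)$, which proves the first bound in (3).

For $i$ on ring $x$, the operator $P_xq_iP_x$ reverses $\sigma_x$. It therefore maps the subspace $\sigma_x\sigma_y=1$ into its orthogonal complement. This gives $|\langle q_i\rangle|\le2\sqrt{\delta'}+O(\epsilon^3)$. The same argument bounds $\langle q_iq_{i'}\rangle$, if $y$ is chosen as a third ring.

For (4) we use the trial state of Ref. [17]. Take $\Psi$ real and put $\Psi'=M\Psi/\|M\Psi\|$. Odd powers of $M$ have zero mean in $\Psi$, so the states $(\Psi\pm\Psi')/\sqrt2$ are normalized and have $\langle M\rangle=\pm\|M\Psi\|$. Their energy exceeds $E$ by

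$$\frac{\langle[M,[H,M]]\rangle}{4\|M\Psi\|^2}=O(L^{-2}).$$

Since $H(\phi)=H-\phi M+O(\phi^2L^2)$, the bound (4) follows from (3) after decreasing $\delta$. ∎

It remains to treat the two limits, for the same $R$, $W$ and $t'$.

*Proof of (ii).* Let $\varepsilon_\nu$ be the one-particle levels at $U=0$. In the gated model, measure them from $\mu$. In the bare model, measure them from the midpoint of the fourth and fifth levels of their own ring. Let $\tilde N$ count the particles and holes relative to the Fermi sea.

For small $U$, the operator $H$ differs from its value at $U=0$ by $O(UL^2)$. This includes the shift of $\mu$, because $E_4-E_3\le\mu\le E_5-E_4$. So, for every $\eta>0$, a ground state obeys

$$\langle\tilde N\rangle\le CUL^2/\eta+\#\{\nu:|\varepsilon_\nu|\le\eta\}.$$

In a basis of real orbitals, $M$ is a one-body operator with zero diagonal, bounded one-body norm, and Hilbert–Schmidt norm $O(L)$. Its part that conserves $\tilde N$ is bounded by $C\tilde N$. Its pair-creation and pair-annihilation parts are bounded by $CL(\tilde N+1)^{1/2}$. As $\tilde N\le mL^2$, we get

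$$\langle M^2\rangle\le CL^2\langle\tilde N+1\rangle.$$

In the gated model, Wegner's estimate [18] bounds the mean number of levels in $[-\eta,\eta]$ by $CL^2\eta/W$. Hence $\mathcal M\le C(U/W)^{1/2}$.

In the bare model, that mean number is at most $mL^2\,\mathrm{Prob}(\varepsilon_5-\varepsilon_4\le2\eta)$. This probability tends to zero with $\eta$, since the discriminant of the ring's characteristic polynomial is a nonzero polynomial in the $v_i$. Letting $U\to0$ and then $\eta\to0$ gives $\mathcal M\to0$.

At $U=0$, $\tilde N=0$ almost surely in both models, so $\mathcal M(0)=0$. ∎

*Proof of (iii).* We first minimize the classical energy of one ring, by the usual convexity argument [19]. The function $1/(2\sin(\vartheta/2))$ is strictly convex on $(0,2\pi)$. Apply Jensen's inequality to the arcs between $p$-th neighbors. It shows that $N$ unit charges on the unit circle have $1/r$ energy at least

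$$u_N=\frac N4\sum_{p=1}^{N-1}\csc\frac{\pi p}N,$$

with equality only for a regular polygon. We have $u_N\ge0$, $u_3=\sqrt3$ and $u_4=1+2\sqrt2$. The Cauchy–Schwarz inequality gives $u_N\ge\pi(N-1)^2/8$ for $N\ge1$. It follows that $u_N-9N/4$ has its unique minimum at $N=4$.

The background only shifts the chemical potential. The gate changes the ring energies by $O(U\epsilon)$, and the hopping changes them by $O(1)$. So, for large $U$, some chemical potential opens a charge gap $cU$ at $N=4$, and our optimal $\mu$ does at least as well. The *squares*, meaning four equally spaced fermions, thus lie at least $cU$ below all other classical configurations of a ring.

The interaction of one ring with all the others has norm $O(U\epsilon)$. Hence making any ring square lowers the classical energy by at least $cU$, whatever the other rings do. The hopping and disorder terms have total norm $O(L^2)$. If $p_x$ is the probability that ring $x$ is not square in a ground state, then

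$$\sum_xp_x\le CL^2/U.\tag{16}$$

A single hop cannot turn a square into a square. So $|\langle I_xI_y\rangle|\le C\sqrt{p_x}$ for $x\ne y$, and (16) gives $\mathcal M\le CU^{-1/2}$.

For the same reason, $T_i=\frac12\langle[n_i,[H,n_i]]\rangle\le C\sqrt{p_x}$ for $i$ on ring $x$. As a function of $v_i$, the energy $E$ is concave with slope in $[0,1]$. It therefore has a second-order expansion almost everywhere, and $\overline{|E''|}\le1/W$.

At such a point, every ground state has $\rho_i=E'$. Shift $v_i$ by a small $u$, and use the trial vector $[1-\tau u(n_i-\rho_i)]\Psi$. Comparing the terms of order $u^2$ gives

$$\tfrac12E''\le\tau^2T_i-2\tau\rho_i(1-\rho_i)\qquad\text{for all }\tau>0 .$$

Thus $[\rho_i(1-\rho_i)]^2\le\frac12T_i|E''|$. Averaging over sites and disorder, with the Cauchy–Schwarz inequality and (16), proves the pinning bound. ∎

The theorem gives the following phase diagram at fixed geometry and disorder. At weak coupling, the random potential mixes the two senses of circulation and the current order parameter is small. At intermediate coupling, all rings circulate in the same sense, the density is nearly uniform, and an infinitesimal flux selects a current of order one per ring. At strong coupling, the rings hold pinned Wigner molecules and the order parameter is again small.

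Several questions remain open. In the two outer regimes we have shown that $\mathcal M$ tends to zero, but not that it vanishes on whole intervals of $U$, so the phase boundaries are not located. The proof needs well separated rings and weak disorder. It covers tunneling with a gate at any fixed distance, and the bare $1/r$ interaction without tunneling, but not the bare interaction together with tunneling. The ordered currents circulate locally, and we expect this phase to be insulating. Whether the uniform square lattice of Ref. [1] has an intermediate metal is not decided here.

---

[1] G. Benenti, X. Waintal and J.-L. Pichard, Phys. Rev. Lett. **83**, 1826 (1999).

[2] R. Berkovits and Y. Avishai, Phys. Rev. B **57**, R15076 (1998).

[3] F. Selva and D. Weinmann, arXiv:cond-mat/0003202.

[4] G. Katomeris, F. Selva and J.-L. Pichard, arXiv:cond-mat/0206404; Z. Á. Németh and J.-L. Pichard, arXiv:cond-mat/0509771.

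[5] H. Falakshahi and X. Waintal, Phys. Rev. Lett. **94**, 046801 (2005); N. D. Drummond and R. J. Needs, Phys. Rev. Lett. **102**, 126402 (2009).

[6] B. Spivak and S. A. Kivelson, Phys. Rev. B **70**, 155114 (2004).

[7] S. Das Sarma, arXiv:2611.01899.

[8] A. Kolezhuk, arXiv:0704.1644.

[9] S. Pujari and C. L. Henley, arXiv:0811.0590.

[10] A. G. Rojo and A. J. Leggett, Phys. Rev. Lett. **67**, 3614 (1991); A. G. Rojo and G. D. Mahan, Phys. Rev. Lett. **68**, 2074 (1992).

[11] S. Gangadharaiah, J. Sun and O. A. Starykh, arXiv:0709.3521.

[12] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[13] C. Yin and A. Lucas, arXiv:2603.13212. See also J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978).

[14] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

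[15] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).

[16] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).

[17] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988); T. Koma and H. Tasaki, J. Stat. Phys. **76**, 745 (1994).

[18] F. Wegner, Z. Phys. B **44**, 9 (1981).

[19] J. Hubbard, Phys. Rev. B **17**, 494 (1978).
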